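\documentclass[12pt,pre,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Void and Voronoi Statistics Compatible with a Given Power Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which void size distributions are compatible with a given
small-wavenumber power spectrum, for stationary point processes in any
dimension $d$. Let $W(R)$ be the probability that a sphere of radius $R$ is
empty, and $F(K)$ the spectral weight below wavenumber $K$. We prove that
$W(R)$ is at most an explicit multiple of $F(K)$ as soon as $KR$ exceeds twice
the first zero of the Bessel function $J_{d/2-1}$. We then prove that this is
the only constraint. Every pair of decay laws that respects it is realized, up
to constant factors and an arbitrarily small change of scale, by an ergodic
hard-core process, which is isotropic and mixing if $d\ge2$. In particular, a
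spectrum $s(k)\sim k^\gamma$ forces $W(R)=O(R^{-d-\gamma})$, and the exponent
is optimal for the corresponding spectral weight. No rate of vanishing of the
spectrum, short of a gap, forces bounded voids. These results replace the two
heuristic void criteria for super-homogeneity proposed by Gabrielli and
Torquato, both of which are false. We also find the sharp spectral condition
for the finiteness of each moment of the Voronoi cell volume.
\end{abstract}
\maketitle

\section{Introduction}

The empty regions of a point pattern matter in many physical problems, from
the pores of a packing to the voids between galaxies. What is most easily
measured, however, is the power spectrum of the density fluctuations. It is
therefore useful to know how much the spectrum says about the voids.

The question is of special interest for {\em super-homogeneous} \cite{GJS} or
{\em hyperuniform} \cite{TS,To18} patterns, whose spectrum vanishes at zero
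wavenumber. Gabrielli and Torquato \cite{GT} studied it for lattices with
independently displaced points. They found that voids can be arbitrarily
large, but that large voids are much rarer than in a Poisson pattern. On this
basis they proposed two heuristic criteria for recognizing super-homogeneity
from the void distribution. They also gave a sum rule for the correlations of
Voronoi cell volumes. Rigorous two-sided void estimates are now available for
independent displacements \cite{ESY}, as are upper bounds for dependent
displacements in terms of mixing coefficients \cite{Fl}. To our knowledge, the
strongest result that uses the spectrum alone concerns {\em stealthy}
processes, whose spectrum is identically zero near the origin. Zhang,
Stillinger and Torquato \cite{ZST} conjectured that their voids are bounded,
and Ghosh and Lebowitz \cite{GL} proved it. Processes have also been
constructed whose spectrum vanishes to high finite order \cite{GJT,LK,Bj2} or
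has a gap \cite{Bj1}, but these constructions do not prescribe the void
distribution.

Here we treat spectra with an arbitrary decay law. We first derive a short
inequality between the void probability and the integrated spectrum. Our main
result is its converse: the two quantities can be prescribed simultaneously,
subject only to this inequality. The proof rests on a model with spherical
cavities of all sizes, each surrounded by matter arranged so that it does not
scatter at wavenumbers below a critical value. The same model gives sharp
results for the fluctuations of Voronoi cells.

\section{Preliminaries}

We consider stationary point processes in $d$ dimensions, with microscopic
density $\hat n(x)=\sum_i\delta(x-x_i)$, mean density $n_0>0$, and finite
number variance in bounded regions (see \cite{DV} for the general theory).
Ensemble averages are written $\langle\cdots\rangle$. A process has a
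{\em hard core} if all interparticle distances exceed a positive constant. It
is {\em mixing} if any two events become independent when one of them is
translated to infinity. We write $B(x,r)$ for the open ball of center $x$ and
radius $r$, $B_r=B(0,r)$, and $|B_r|$ for its volume. The {\em void
probability} $W(R)$ is the probability that $B_R$ contains no point.

For a real Schwartz function $f$, with Fourier transform
$\tilde f(k)=\int d^dx\,f(x)e^{-ik\cdot x}$, the linear statistic
$Y[f]=n_0^{-1}\sum_if(x_i)$ satisfies
\begin{equation}
\langle Y[f]\rangle=\int d^dx\,f(x)\,,\qquad
{\rm Var}\,Y[f]=\frac1{(2\pi)^dn_0^2}\int d^dk\,s(k)|\tilde f(k)|^2\,.
\label{var}
\end{equation}
Here $s(k)$ is the power spectrum. In general $s(k)\,d^dk$ is a positive
measure, so it is convenient to use the dimensionless {\em spectral weight}
\begin{equation}
F(K)=\frac1{(2\pi)^dn_0^2}\int_{|k|<K}d^dk\,s(k)\,.
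\end{equation}
A process is super-homogeneous if and only if $F(K)=o(K^d)$ as $K\to0$
\cite{BH}. The law $s(k)\sim k^\gamma$ gives $F(K)\asymp K^{d+\gamma}$, where
$\asymp$ means that the ratio lies between two positive constants. The cases
$\gamma>0$, $\gamma=0$ and $-d<\gamma<0$ correspond to super-homogeneous,
essentially Poissonian and critical systems.

We say that a Schwartz function has {\em band} $K$ if its Fourier transform
has compact support in $B_K$. A function or measure has {\em gap} $K$ if its
Fourier transform vanishes in $B_K$, i.e., if it integrates to zero against
every function of band $K$. Finally, $\|\cdot\|$ is the supremum norm and
\[
\theta(x)=(1+|x|)^{-d-1}\,.
\]

\section{The Relation between Voids and Power Spectrum}
\label{sec-rel}

There are two questions to answer. (1) How frequent can large voids be, given
the spectral weight? (2) Does the spectral weight restrict the voids in any
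other way? Both answers involve the number
\[
\lambda_d=2j_1\,,
\]
where $j_1$ is the first positive zero of $J_{d/2-1}$. Thus $\lambda_1=\pi$,
$\lambda_2\simeq4.81$ and $\lambda_3=2\pi$. We begin with an upper bound.

\begin{itemize}
\item[(A)] For every stationary point process, and all $K,R>0$ with
$KR>\lambda_d$,
\begin{equation}
W(R)\le\left(\frac{K^2R^2+\lambda_d^2}{K^2R^2-\lambda_d^2}\right)^2F(K)\,.
\label{bound}
\end{equation}
\end{itemize}

To prove this we use a test function that goes back to Yudin \cite{Yu}. The
constant $\lambda_d$ is known from the associated extremal problem for
band-limited functions \cite{Go,GIT}. The lowest Dirichlet eigenvalue of
$-\nabla^2$ in $B_{K/2}$ is $(\lambda_d/K)^2$. Approximating its eigenfunction
by smooth radial functions of compact support and taking the Fourier
transform, we obtain a real function $h$ of band $K/2$ with $\int h^2=1$ and
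with $q=R^{-2}\int|x|^2h^2$ as close as we wish to $(\lambda_d/KR)^2<1$. The
function
\begin{equation}
f(x)=\frac{1-|x|^2/R^2}{1-q}\,h(x)^2
\label{test}
\end{equation}
has band $K$ and unit integral, and it is nonpositive outside $B_R$. Moreover
$|\tilde f|\le\int|f|\le(1+q)/(1-q)$. If $B_R$ is empty then $Y[f]\le0$,
whereas $\langle Y[f]\rangle=1$. Chebyshev's inequality gives
$W(R)\le{\rm Var}\,Y[f]$, and Eq.~(\ref{bound}) follows from Eq.~(\ref{var}).

Our main result is that Eq.~(\ref{bound}) is optimal for every decay law, and
that nothing else constrains the two asymptotic behaviors.

\begin{itemize}
\item[(B)] Let $g(R)>0$ and $w(R)\ge0$ be nonincreasing functions that tend to
zero as $R\to\infty$. The following two properties are equivalent.

(i) For every $b>1$, $w(bR)=O(g(R))$ as $R\to\infty$.

(ii) For every $b>1$ there are a stationary point process and a constant $C$
such that, for all large $R$,
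\begin{align}
C^{-1}g(bR)&\le F(\lambda_d/R)\le C\,g(R/b)\,,\label{realF}\\
C^{-1}w(bR)&\le W(R)\le C\,w(R/b)\,.\label{realW}
\end{align}
The process in (ii) can be chosen ergodic, with a hard core and with any given
density $n_0$. For $d\ge2$ it can also be chosen isotropic and mixing.
\end{itemize}

No regularity of $g$ or $w$ is assumed. Mixing cannot be required for $d=1$,
because an ergodic process on the line with $\int_{0<|k|<1}dk\,s(k)/k^2<\infty$
is never mixing \cite{Bj1}.

That (ii) implies (i) follows from (A), since
\[
w(bR)\le C\,W(R)\le C'F(b\lambda_d/R)\le C''g(R/b^2)
\]
and $b>1$ is arbitrary. The next three sections prove that (i) implies (ii).

\section{The Cavity Model}
\label{sec-model}

We first build a continuous mass density with the required properties. Fix
$b>1$ and put
\[
\beta=b^{1/3}\,,\qquad\lambda=\lambda_d/\beta\,.
\]
Until the end of the proof, $C$ denotes constants that depend only on $d$ and
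$b$. Since $b$ is arbitrary, we may take $g$ and $w$ right-continuous.

We need two deterministic ingredients, both derived in Appendix~\ref{app}. The
first is a linear {\em extension operator} $T$, commuting with rotations. For
every bounded function $h$ on $B_1$, it gives a function $Th$ on the whole
space such that
\begin{equation}
Th=h\ \mbox{ in }B_1\,,\qquad|Th|\le C\|h\|\theta\,,\qquad
Th\mbox{ has gap }\lambda\,.
\label{T}
\end{equation}
The second is a radial {\em cavity profile} $\psi$ such that
\begin{equation}
\begin{gathered}
1+\psi=0\ \mbox{ in }B_1\,,\qquad 1+\psi\ge1/C\ \mbox{ outside }B_1\,,\\
|\psi|\le C\theta\,,\qquad\psi\mbox{ has gap }\lambda\,.
\end{gathered}
\label{psi}
\end{equation}
The density $1+\psi$ describes a single cavity that does not scatter at
wavenumbers below $\lambda$. A nonzero function with a gap cannot have compact
support. Therefore the tail of each cavity reaches into all the others, and it
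has to be removed from them without spoiling the gaps.

A cavity is specified by a center $z$, a radius $r>R_0$, and a depth
$a\in\{1,\frac12\}$. Cavities of depth $1$ will be voids, while those of depth
$\frac12$ will contribute only to the spectrum. Let $\nu$ be the measure on the
pairs $(r,a)$ defined by
\begin{equation}
\nu(r>t,\,a=1)=w(t)\,,\qquad\nu(r>t,\,a=\tfrac12)=g(t)\qquad(t\ge R_0)\,,
\end{equation}
and put $G=g+w$. We draw candidates $(z_i,r_i,a_i)$ from a Poisson process of
intensity $r^{-d}\,d^dz\,d\nu$, and we write
\[
D_i=B(z_i,r_i)\,,\qquad\theta_i(x)=\theta\Big(\frac{x-z_i}{r_i}\Big)\,,\qquad
\psi_i(x)=\psi\Big(\frac{x-z_i}{r_i}\Big)\,.
\]
Let $L\ge4$ be a large number, to be fixed in terms of $d$ and $b$; the
constants $C$ do not depend on it. Candidate $i$ is retained if
\begin{equation}
\sum_{j\ne i,\ r_j\ge r_i}\theta_j(z_i)\le(1+L)^{-d-1}\,,
\label{keep}
\end{equation}
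where the sum is over candidates. Given candidate $i$, this sum has mean at
most $G(R_0)\int\theta$. By Markov's inequality we can choose $R_0\ge12$ so
large that every candidate, whatever its radius and depth, is retained with
probability at least $1/2$. From now on, indices refer to retained cavities.

These cavities interact weakly. Equation (\ref{keep}) implies
$|z_i-z_j|\ge L\max(r_i,r_j)$, so the balls $D_j$ are far apart. If $r_j<r_i$,
then $D_j$ lies outside $B(z_i,Lr_i/2)$, and
\[
\theta_j(z_i)\le\frac{r_ir_j^d}{|z_i-z_j|^{d+1}}
\le Cr_i\int_{D_j}\frac{d^dy}{|y-z_i|^{d+1}}\,.
\]
These terms add up to at most $C/L$. The terms with $r_j\ge r_i$ are
controlled by Eq.~(\ref{keep}). Now let $z_i$ be a center nearest to a point
$x$, as is the case when $|x-z_i|\le Lr_i/2$. Then $|x-z_j|\ge|z_i-z_j|/2$, so
that $\theta_j(x)\le2^{d+1}\theta_j(z_i)$, and
\begin{equation}
\sum_{j\ne i}\theta_j(x)\le\frac CL\,.
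\label{weak}
\end{equation}
In particular, $\sum_j\theta_j\le C$ everywhere.

We can now prescribe a function in all the cavities at once. Let $h=(h_i)$ be
a uniformly bounded family of functions, with $h_i$ defined on $D_i$. Let
$T_i$ be the operator $T$ transported to $D_i$ by translation and dilation.
Consider the linear system
\[
f_i+\sum_{j\ne i}(T_jf_j)\big|_{D_i}=h_i\,.
\]
By Eqs.~(\ref{T}) and (\ref{weak}), its off-diagonal part has norm at most
$C/L\le1/2$. The Neumann series gives a solution with $\|f\|\le2\|h\|$. The
functions ${\cal T}_i[h]=T_if_i$ depend linearly on $h$ and satisfy
\begin{equation}
\sum_j{\cal T}_j[h]=h_i\ \mbox{ in }D_i\,,\qquad
|{\cal T}_i[h]|\le C\|h\|\theta_i\,,\qquad
{\cal T}_i[h]\mbox{ has gap }\lambda/r_i\,.
\label{interp}
\end{equation}
Vector fields are treated component by component.

We apply this to $h_i=-\sum_{j\ne i}a_j\psi_j$, for which $\|h\|\le C/L$, and
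define
\begin{equation}
\mu=1+\sum_i\mu_i\,,\qquad\mu_i=a_i\psi_i+{\cal T}_i[h]\,.
\label{mu}
\end{equation}
Each $\mu_i$ has gap $\lambda/r_i$ and obeys $|\mu_i|\le C\theta_i$. In $D_i$
we have exactly $\mu=1-a_i$. Wherever $z_i$ is a nearest center,
\begin{equation}
|\mu-1-a_i\psi_i|\le C/L\,.
\label{local}
\end{equation}
Let $H$ be the union of the balls $D_i$ of depth $1$. For large $L$,
Eqs.~(\ref{psi}) and (\ref{local}) give
\begin{equation}
\mu=0\ \mbox{ in }H\,,\qquad 1/C\le\mu\le C\ \mbox{ outside }H\,.
\label{pos}
\end{equation}

\section{From the Mass Density to a Point Process}
\label{sec-points}

We now replace $\mu$ by particles of mass $1/N$, with $N$ large. Since $g$ may
decrease arbitrarily fast, it is not enough to make the discretization error
vanish to a finite order in $k$. We will make a rough discretization and then
correct it exactly by small displacements. Producing a spectral gap by solving
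a fixed-point equation for the displacements is an idea of Kargaev, developed
by Kolountzakis and Lev \cite{KL} for perturbations of the integers. The
difficulty here is that no particle is available for the correction inside the
voids, whose sizes are unbounded.

For two points $x,y$, let $[x,y]$ be the vector measure
$(y-x)\int_0^1dt\,\delta_{x+t(y-x)}$. Its total mass is $y-x$, and
$\nabla\cdot[x,y]=\delta_x-\delta_y$. The construction has four steps.

\begin{enumerate}
\item {\em Sites and their masses.} Let $Z$ be a saturated random sequential
addition pattern with unit exclusion distance \cite{Pe}, independent of the
cavities. Its points, which we call sites, are at least $1$ apart, and every
point of space is within distance $1$ of a site. A site is {\em active} if it
is within distance $3$ of the complement of $H$.

Any point $y'$ lies in the convex hull of the sites within distance $2$ of it.
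Otherwise there would be a unit vector $e$ with $(c-y')\cdot e<0$ for all such
sites $c$, and the closed unit ball centered at $y'+e$ would contain no site.

For $y\notin H$, take the uniform distribution on the active sites within
distance $4$ of $y$, and let $\bar y$ be its mean. The point
$y'=y+(y-\bar y)/4$ is within distance $1$ of $y$. Hence it is the mean of a
distribution on the sites within distance $3$ of $y$, all of which are active.
We choose the distribution with the least sum of squared probabilities.
Combining the two distributions with weights $1/5$ and $4/5$, we obtain
probabilities $p_c(y)$ on the active sites such that
\begin{equation}
\sum_cp_c(y)\,c=y\,,\qquad p_c(y)\ge1/C\ \mbox{ if }|c-y|\le4\,,
\label{weights}
\end{equation}
and $p_c(y)=0$ if $|c-y|>4$. We set $p_c=0$ in $H$ and give each active site
the mass $m_c=\int p_c\mu$. At least half of any unit ball centered outside
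$H$ lies outside $H$. Equations (\ref{pos}) and (\ref{weights}) therefore give
$1/C\le m_c\le C$.

\item {\em Integer occupation numbers.} We construct integers $N_c$ and a
vector measure $E_1$ such that
\begin{equation}
|N_c-Nm_c|\le C\,,\qquad
\sum_c\Big(\frac{N_c}N-m_c\Big)\delta_c=\nabla\cdot E_1\,,
\label{round}
\end{equation}
and $E_1$ has total variation at most $C/N$ in every unit ball. Bj\"orklund
\cite{Bj2} performs a similar rounding using the one-ended forests of
Ref.~\cite{CGMT}. We give a direct version of that idea.

Let $d\ge2$, and join two active sites by an edge if their distance is at most
$4$. Any two active sites $c,c'$ are connected by a path of at most $C|c-c'|$
edges. Indeed, two points outside $H$ can be joined outside $H$ by replacing
each chord through a cavity with a circular arc. This increases the length by
a factor at most $\pi/2$, and the sites nearest to the resulting curve are
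active.

Let $A_0$ be the set of active sites. For $n\ge1$, let $A_n$ be a maximal
$2^n$-separated subset of $A_0$, chosen by random sequential addition.
Initially site $c$ holds the amount $Nm_c$. At stage $n=0,1,\ldots$, each site
of $A_n$ sends all that it holds to $A_{n+1}$ along a shortest path, with ties
broken by independent random labels. The set $A_n$ has density at most
$C2^{-nd}$, and each path has at most $C2^n$ sites. The sites visited at stage
$n$ thus have density at most $C2^{-n(d-1)}$. This is summable, so almost
surely every site is visited finitely often and is left with nothing.

Consequently the total net flow $\varphi(c,c')=-\varphi(c',c)$ along each edge
is finite, and $\sum_{c'}\varphi(c,c')=Nm_c$. Let $\bar\varphi$ be $\varphi$
rounded to an integer toward zero. Then Eq.~(\ref{round}) holds with
\[
N_c=\sum_{c'}\bar\varphi(c,c')\,,\qquad
E_1=\frac1N\sum_{{\rm edges}\ \{c,c'\}}(\bar\varphi-\varphi)(c,c')\,[c,c']\,.
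\]
The bounds follow because each site has at most $C$ neighbors.

For $d=1$, let $\varphi(x)=U+N\int_0^x\sum_cm_c\delta_c$, with $U$ independent
and uniform in $[0,1)$. We take for $N_c$ the jump of $\lfloor\varphi\rfloor$
at $c$, and $E_1=(\lfloor\varphi\rfloor-\varphi)/N$. These involve $U$ only
through $\varphi$ modulo $1$, which is jointly stationary with the cavities
and the sites.

In both cases $N_c\ge2$ and $1/C\le N_c/N\le C$ when $N$ is large.

\item {\em Clusters of particles.} At each active site $c$ we put $N_c$
equally spaced particles $x_{cl}$ on a segment of length $1/4$, centered at
$c$ and with an independent isotropic orientation. We then translate each
cluster by a vector $u_c$ with $|u_c|\le1/4$. The mass density becomes
\[
\rho_u=\frac1N\sum_{c,l}\delta_{x_{cl}+u_c}\,.
\]
Every particle stays within $3/8$ of its site, so the configuration has a hard
core. By Eq.~(\ref{round}),
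\begin{equation}
\rho_u-\mu=\nabla\cdot(E-J(u))\,,
\label{div}
\end{equation}
where
\begin{align*}
E&=E_1+\int d^dy\,\mu(y)\sum_cp_c(y)\,[c,y]+\frac1N\sum_{c,l}[x_{cl},c]\,,\\
J(u)&=\frac1N\sum_{c,l}[x_{cl},x_{cl}+u_c]\,.
\end{align*}

Fix a real radial Schwartz function $\eta$ with $\tilde\eta=1$ in $B_1$, and
let $\eta_\kappa(x)=\kappa^d\eta(\kappa x)$ with $0<\kappa\le1$. Since the
sites are at least $1$ apart,
\begin{equation}
\sum_c\omega_c(x)\le C\kappa\,,\qquad
\omega_c(x)=\sup_{|y-c|\le5}|\nabla\eta_\kappa(x-y)|\,.
\label{osc}
\end{equation}
In the second term of $E$, group the points $y$ according to their nearest
site. The second and third terms then become sums over sites of measures with
total variation at most $C$, supported within distance $5$ of the site. Each
of these measures has zero total mass, by Eq.~(\ref{weights}) and the symmetry
of the clusters. Hence Eq.~(\ref{osc}) and the bound on $E_1$ give
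\begin{equation}
\|\eta_\kappa*E\|\le C(\kappa+1/N)\,.
\label{smallE}
\end{equation}

\item {\em Exact correction.} Given a bounded continuous vector field $V$, we
apply Eq.~(\ref{interp}) to its restrictions $h_i=V|_{D_i}$ and set
\begin{equation}
V_i={\cal T}_i[h]\,,\qquad SV=V-\sum_iV_i\,,\qquad
u_c=\frac N{N_c}\int d^dy\,p_c(y)\,SV(y)\,.
\label{u}
\end{equation}
These quantities are linear in $V$, with $\|SV\|\le C\|V\|$ and
$|u_c|\le C\|V\|$. Fix $\epsilon>0$, depending only on $d$ and $b$, such that
$\|V\|\le\epsilon$ implies $|u_c|\le1/4$. For such $V$ define
\[
Q(V)=\eta_\kappa*(J(u)-SV)\,.
\]
The field $SV$ vanishes in $H$, so that $SV=\sum_cp_c\,SV$. By
Eq.~(\ref{u}), the term $p_c\,SV$ has the same total mass as the contribution
of cluster $c$ to $J(u)$. Writing
$\Delta_c(y)=\eta_\kappa(x-y)-\eta_\kappa(x-c)$, we therefore have
\[
Q(V)(x)=\sum_c\bigg\{\frac{u_c}N\sum_l\int_0^1dt\,\Delta_c(x_{cl}+tu_c)
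-\int d^dy\,p_c(y)\,SV(y)\,\Delta_c(y)\bigg\}\,.
\]
In $B(c,5)$ we have $|\Delta_c|\le5\omega_c(x)$ and
$|\nabla\Delta_c|\le\omega_c(x)$. Thus, when $V$ is replaced by $V'$, the term
in braces changes by at most $C\omega_c(x)\|V-V'\|$. By Eq.~(\ref{osc}),
\[
Q(0)=0\,,\qquad\|Q(V)-Q(V')\|\le C\kappa\|V-V'\|\,.
\]

Now choose $\kappa$ small and $N$ large, depending only on $d$ and $b$. By
Eq.~(\ref{smallE}), the map $V\mapsto\eta_\kappa*E-Q(V)$ is a contraction of
the ball $\|V\|\le\epsilon$ into itself. Its fixed point satisfies
\[
V=\eta_\kappa*(E-J(u)+SV)\,.
\]
Since $\tilde\eta_\kappa=1$ in $B_\kappa$, the measure
$E-J(u)+SV-V=E-J(u)-\sum_iV_i$ has gap $\kappa$. Taking its divergence and
using Eqs.~(\ref{mu}) and (\ref{div}), we obtain
\begin{equation}
\int f\rho_u=\int f+\sum_i\int\big(f\mu_i-\nabla f\cdot V_i\big)
\label{exact}
\end{equation}
for every $f$ of band $\kappa$. Both $\mu_i$ and $V_i$ have gap $\lambda/r_i$
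and are bounded by $C\theta_i$.
\end{enumerate}

Our point process is $\hat n=N\rho_u$, with $u$ given by the fixed point. For
$d\ge2$, all the randomness comes from independent homogeneous Poisson
processes with independent marks. Every step is measurable and commutes with
translations and rotations; for the last step, this follows by iterating the
contraction from $V=0$. The process therefore inherits stationarity, isotropy
and mixing from the Poisson input.

For $d=1$, we replace the joint law of the input and of $\varphi$ modulo $1$
by one of its ergodic components. Since the input is ergodic, it keeps its law
in almost every component. The estimates below use only this law and
properties of individual realizations, so they are unaffected.

\section{Spectral Weight and Void Distribution}
\label{sec-est}

We now verify Eqs.~(\ref{realF}) and (\ref{realW}). Throughout, $R$ is large
enough that all the test functions have band $\kappa$.

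We start with the upper bound on $F$. Fix a real function $\chi$ of band
$\beta\lambda_d$ with $\tilde\chi=1$ in $B_{\lambda_d}$, and let
$\chi_R(x)=R^{-d}\chi(x/R)$. A cavity with $r_i\le R/\beta^2$ has
$\lambda/r_i\ge\beta\lambda_d/R$, so it drops out of Eq.~(\ref{exact}). Hence
\[
\Big|\int\chi_R\,\rho_u-1\Big|\le
C\int\big(|\chi_R|+|\nabla\chi_R|\big)\sum_{r_i>R/\beta^2}\theta_i\,.
\]
The right side is at most $C$. Its mean is at most $C\,G(R/\beta^2)$, as one
sees by extending the sum to all candidates. Its mean square is therefore also
at most $C\,G(R/\beta^2)$. Letting $R\to\infty$ shows that $n_0=N$, so that
$\int f\rho_u=Y[f]$. Equation (\ref{var}) then gives
\begin{equation}
F(\lambda_d/R)\le C\,G(R/\beta^2)\,.
\label{Fup}
\end{equation}

For the lower bound, consider the event that some cavity $i$ satisfies
\begin{equation}
r_i>\beta^2R\,,\qquad|z_i|<(1-1/\beta)\,r_i\,.
\label{event}
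\end{equation}
At most one cavity can do so, and candidates are retained with probability at
least $1/2$. The event thus has probability at least $G(\beta^2R)/C$. When it
occurs, $B_{\beta R}\subset D_i$.

Let $f$ be the function (\ref{test}) for the radius $\beta R$ and the
wavenumber $K=\lambda_d/R$. As $R$ varies we use dilations of one fixed
function, so that
\[
\int|f|\le C\,,\qquad\int|\nabla f|\le C/R\,,\qquad
\int_{|x|>LR/4}|f|\le C/L\,.
\]
On the event (\ref{event}), write $\mu=(1-a_i)+a_i(1+\psi_i)+e$. The first
term contributes at most $1/2$ to $\int f\mu$. The second is nonnegative and
vanishes wherever $f>0$, so its contribution is nonpositive. The remainder $e$
is bounded by $C$ everywhere, and by $C/L$ in $B_{LR/4}$, according to
Eq.~(\ref{local}). Equation (\ref{exact}) now gives
\[
Y[f]\le\frac12+\frac CL+\frac CR\le\frac34\,,
\]
provided $L$ was chosen large enough and $R$ is large. Since
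$\langle Y[f]\rangle=1$, Chebyshev's inequality and Eq.~(\ref{var}) imply
\begin{equation}
F(\lambda_d/R)\ge G(\beta^2R)/C\,.
\label{Flow}
\end{equation}
Under hypothesis (i), $g(R)\le G(R)=O(g(R/\beta))$. Therefore
Eqs.~(\ref{Fup}) and (\ref{Flow}) prove Eq.~(\ref{realF}).

We turn to the voids. Every particle is within distance $4$ of the complement
of $H$. Thus, for large $R$, the ball $B_R$ is empty whenever a cavity of depth
$1$ satisfies Eq.~(\ref{event}). In the other direction, every point outside
$H$ is within distance $2$ of a particle. If $B_R$ is empty, then $B_{R-2}$ is
contained in a cavity of depth $1$. These two observations give
\[
w(\beta^2R)/C\le W(R)\le|B_1|\,w(R-3)\,,
\]
which proves Eq.~(\ref{realW}). Finally, $N$ does not depend on $g$ or $w$. Any
other density is obtained by applying the construction to rescaled functions
$g,w$ and dilating the result. This completes the proof of (B).

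Statements (A) and (B) have the following consequences.

\begin{enumerate}
\item {\em Power laws.} If $F(K)=O(K^{d+\gamma})$ with $\gamma>-d$, then
\begin{equation}
W(R)=O(R^{-d-\gamma})\,.
\end{equation}
The choice $g=w=R^{-d-\gamma}$ gives a process with $F(K)\asymp K^{d+\gamma}$
and $W(R)\asymp R^{-d-\gamma}$. The same order of spectral weight also occurs
with any lighter void tail, including bounded voids ($w=0$).

\item {\em The criteria of Ref.~\cite{GT}.} The first criterion identifies
super-homogeneity with $R^{-d}\ln W(R)\to-\infty$. The second asserts that
$(R^d\ln R)^{-1}\ln W(R)\to-\infty$ implies $s(k)\sim k^\gamma$ with
$\gamma\ge2$ \cite{note}. For every $\gamma>0$, however large, we have just
obtained a super-homogeneous process whose large voids are far more frequent
than in a Poisson process. For $-d<\gamma\le0$ we have obtained processes with
bounded voids that are not super-homogeneous. Thus the first criterion fails
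in both directions, and the second fails too. The failure of the implication
from small voids to super-homogeneity was already indicated by numerical work
on saturated random sequential packings \cite{To18}.

\item {\em Essential zeros.} If $F(K)=O(\exp(-K^{-\tau}))$ with $\tau>0$, then
\begin{equation}
\limsup_{R\to\infty}\frac{\ln W(R)}{R^\tau}\le-\lambda_d^{-\tau}\,.
\end{equation}
The constant is optimal, as shown by $g=w=\exp[-(bR/\lambda_d)^\tau]$ with $b$
close to $1$.

\item {\em Bounded voids.} If $F(K)=0$ for some $K>0$, Eq.~(\ref{bound})
recovers the theorem of Ghosh and Lebowitz. Conversely, let $\Phi(K)$ be any
positive nondecreasing function, however fast it vanishes at the origin. Take
$b=2$ and $g(R)=w(R)=R^{-1}\Phi(\lambda_d/2R)$. The resulting process has
$F(K)\le\Phi(K)$ for small $K$ and $W(R)>0$ for all $R$. By ergodicity, almost
every realization contains arbitrarily large voids. The gap in their theorem
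therefore cannot be replaced by any rate of decay.
\end{enumerate}

\section{Large Voronoi Cells}

The same methods control the volume $v$ of the Voronoi cell of a typical
particle.

\begin{itemize}
\item[(C)] Let $\alpha>0$. A stationary point process has
$\langle v^{1+\alpha}\rangle<\infty$ if
\begin{equation}
\int_0^1\frac{dK}{K^{1+\alpha d}}\,F(K)<\infty\,.
\label{dini}
\end{equation}
Conversely, let $\Phi$ be positive and nondecreasing, with $\Phi(K)\to0$ as
$K\to0$, and suppose that this integral diverges for $\Phi$. Then there is an
ergodic hard-core process, isotropic and mixing if $d\ge2$, with
$F(K)=O(\Phi(K))$ as $K\to0$ and $\langle v^{1+\alpha}\rangle=\infty$.
\end{itemize}

To prove the first part, note that Eqs.~(\ref{dini}) and (\ref{bound}) give
$W(R)\to0$. The process is thus almost surely nonempty, and by stationarity its
cells are bounded convex sets. Consider a cell ${\cal C}$ of volume larger than
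$|B_R|$. Let $y$ be a point of ${\cal C}$ farthest from its particle, at a
distance $\ell>R$. The set $y+({\cal C}-y)/4$ is contained in ${\cal C}$ and
lies within distance $\ell/2$ of $y$. Each of its points is therefore the
center of an empty ball of radius $R/2$, and it fills a fraction $4^{-d}$ of
the cell. If $v_0$ is the volume of the cell that covers the origin, comparing
volume fractions gives
\[
{\rm Prob}(v_0>|B_R|)\le4^d\,W(R/2)\le\frac{25}9\,4^d\,F(4\lambda_d/R)\,.
\]
Since $n_0\langle v^{1+\alpha}\rangle=\langle v_0^\alpha\rangle$, integration
against $R^{\alpha d-1}dR$ proves the claim.

For the converse, take $g(R)=w(R)=\Phi(\lambda_d/bR)$ and make one change
after step 2 of Sec.~\ref{sec-points}. For each cavity of depth $1$, remove a
particle from the active site $c_i$ nearest to $z_i$ and fix it at $z_i$. This
adds $N^{-1}\sum_i[z_i,c_i]$ to $E$. The segments are far apart, so
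Eq.~(\ref{smallE}) still holds. Hence Eqs.~(\ref{exact}) and (\ref{Fup}) hold
as well, and $F=O(\Phi)$. The cell of $z_i$ now contains $B(z_i,r_i/3)$, and
so
\[
n_0\langle v^{1+\alpha}\rangle\ge\frac1C\int_{a=1}d\nu\;r^{\alpha d}\,.
\]
The last integral diverges together with $\int^\infty dR\,R^{\alpha d-1}w(R)$,
which proves (C).

For $F(K)=O(K^{d+\gamma})$, all moments of $v$ of positive order less than
$2+\gamma/d$ are therefore finite, while the moment of order $2+\gamma/d$ can be
infinite. The choice $\alpha=1$, with $\Phi(K)=K^d/\ln(e/K)$ for $K\le1$, gives
a super-homogeneous process whose cell volume has infinite variance. The
correlation matrix in the sum rule of Ref.~\cite{GT} then has infinite diagonal
entries, so the rule needs a hypothesis beyond $F(K)=o(K^d)$. Positive results
for particles weighted by their Voronoi volumes, under fast decay of
correlations, are given in Ref.~\cite{KLLY}.

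\section{Conclusions}

We have determined what the low-wavenumber spectral weight of a stationary
point process implies about its large voids, in any dimension. The results are
the following:
\begin{itemize}
\item The probability of a void of radius $R$ is bounded by a multiple of the
spectral weight below any wavenumber larger than $\lambda_d/R$.
\item This is the only asymptotic constraint. Every compatible pair of decay
laws is realized by an ergodic hard-core process, isotropic and mixing for
$d\ge2$.
\item Rapid decay of the void probability is neither necessary nor sufficient
for super-homogeneity. Among upper bounds on the spectral weight near the
origin, only a gap forces bounded voids.
\item Condition (\ref{dini}) is the sharp spectral criterion for finite
moments of the Voronoi cell volume.
\end{itemize}
The realization holds to the accuracy of Eqs.~(\ref{realF}) and (\ref{realW}),
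and the process depends on the tolerance $b$. We have not addressed the finer
problem in which $s(k)$ is prescribed exactly at all wavenumbers.

\appendix

\section{}
\label{app}

Here we construct the operator $T$ and the profile $\psi$ used in
Sec.~\ref{sec-model}.

We construct the extension from a ball $B_M$ of any radius, by a standard
argument from the theory of band-limited signals (cf.\ \cite{DS}). Let $\zeta$
be a radial Schwartz function whose transform has compact support, with
$0\le\tilde\zeta\le1$ and $\tilde\zeta=1$ in $B_\lambda$. For a bounded
function $f$ on $B_M$, extended by zero, let $Af$ be the restriction of
$\zeta*f$ to $B_M$. The operator $A$ is compact in the supremum norm, by the
Arzel\`a--Ascoli theorem. If $f=Af$, then $\int(1-\tilde\zeta)|\tilde f|^2=0$.
The entire function $\tilde f$ then vanishes on an open set, and so $f=0$. By
the Fredholm alternative, $1-A$ has a bounded inverse. We define
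\[
T^{(M)}h=f-\zeta*f\,,\qquad f=(1-A)^{-1}h\,.
\]
This function equals $h$ in $B_M$, has gap $\lambda$, and is bounded by
$C_M\|h\|\theta$. Equation (\ref{T}) holds with $T=T^{(1)}$.

For the profile we use the quadrature formula of Refs.~\cite{FO,GR} (see also
\cite{GIT}). Let $j_1<j_2<\cdots$ be the positive zeros of $J_{d/2-1}$. If $P$
is an even entire function of exponential type at most $2$, and $t^{d-1}P(t)$
is integrable on $(0,\infty)$, then
\[
\int_0^\infty dt\,t^{d-1}P(t)=
\sum_{n\ge1}\frac{2j_n^{d-2}}{J_{d/2}(j_n)^2}\,P(j_n)\,.
\]
The weights are positive and grow at most polynomially. Apply the formula with
$P(t)$ equal to the average, over the sphere of radius $t/j_1$, of a function
of band $\lambda_d=2j_1$. It shows that there is a positive radial tempered
measure $m$, supported on the spheres of radii $j_n/j_1\ge1$, such that $m-1$
has gap $\lambda_d$.

We smooth this measure by averaging over dilations. Let $\phi\ge0$ be smooth
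and radial, with unit integral and compact support in the shell
$\lambda/\lambda_d<|y|<1$. Define
\[
1+\psi_0(x)=|x|^{-d}\int m(dy)\,\phi(y/|x|)\,,\qquad\psi_0(0)=-1\,.
\]
The function $1+\psi_0$ is continuous and nonnegative, and it vanishes in
$B_1$. The value $\psi_0(x)$ is the pairing of $m-1$ with a function whose
transform is $\tilde\phi(|x|k)$. Away from $k=0$, this transform tends to zero
in every Schwartz seminorm faster than any power of $1/|x|$. Since $m-1$ is
tempered and has a gap, it follows that $|\psi_0|\le C\theta$.

For radial $f$ of band $\lambda$, a change of the radial variable gives
\[
\int f\,(1+\psi_0)=\int d^dt\,\phi(t)\,|t|^{-d}\int m(dy)\,f(y/|t|)=\int f\,.
\]
The last equality holds because $f(\cdot/|t|)$ has band $\lambda_d$ for $t$ in
the support of $\phi$. Averaging over rotations and reflections extends the
identity to all $f$ of band $\lambda$. Hence $\psi_0$ has gap $\lambda$.

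It remains to make the density strictly positive outside $B_1$. Choose $M>1$
such that $|\psi_0|\le1/2$ outside $B_M$. Let $h$ be the indicator function of
$B_M\setminus B_1$, and put
\[
\psi=\psi_0+\epsilon_0\,T^{(M)}h\,.
\]
For small $\epsilon_0>0$, the function $1+\psi$ is zero in $B_1$, at least
$\epsilon_0$ in $B_M\setminus B_1$, and at least $1/4$ outside $B_M$. This
proves Eq.~(\ref{psi}).

\begin{thebibliography}{99}
\bibitem{GJS} A. Gabrielli, M. Joyce, and F. Sylos Labini, Phys. Rev. D
{\bf 65}, 083523 (2002).
\bibitem{TS} S. Torquato and F. H. Stillinger, Phys. Rev. E {\bf 68}, 041113
(2003).
\bibitem{To18} S. Torquato, Phys. Rep. {\bf 745}, 1 (2018).
\bibitem{GT} A. Gabrielli and S. Torquato, Phys. Rev. E {\bf 70}, 041105
(2004); arXiv:cond-mat/0405115.
\bibitem{ESY} D. Elboim, Y. Spinka, and O. Yakir, {\em Optimal matchings of
randomly perturbed lattices}, preprint (2025).
\bibitem{Fl} D. Flimmel, {\em Void probabilities for perturbed lattices under
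mixing}, arXiv:2610.24650.
\bibitem{ZST} G. Zhang, F. H. Stillinger, and S. Torquato, Soft Matter
{\bf 13}, 6197 (2017).
\bibitem{GL} S. Ghosh and J. L. Lebowitz, Commun. Math. Phys. {\bf 363}, 97
(2018).
\bibitem{GJT} A. Gabrielli, M. Joyce, and S. Torquato, Phys. Rev. E {\bf 77},
031125 (2008).
\bibitem{LK} L. Lotz and M. A. Klatt, {\em Persistence of asymptotic variance
under transport: from hyperfluctuation to stealthy hyperuniformity},
arXiv:2605.22803.
\bibitem{Bj2} M. Bj\"orklund, {\em Hyperuniform Delone realizations and
rigidity}, arXiv:2608.16547.
\bibitem{Bj1} M. Bj\"orklund, {\em Stealthy point processes and lattice
induction}, arXiv:2607.25616.
\bibitem{DV} D. J. Daley and D. Vere-Jones, {\em An Introduction to the Theory
of Point Processes}, 2nd ed., Vols. I and II (Springer, New York, 2003 and
2008).
\bibitem{BH} M. Bj\"orklund and T. Hartnick, Math. Ann. {\bf 389}, 365 (2024).
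\bibitem{Yu} V. A. Yudin, Sb. Math. {\bf 187}, 1721 (1996).
\bibitem{Go} F. Gon\c{c}alves, Proc. Amer. Math. Soc. {\bf 146}, 2063 (2018).
\bibitem{GIT} D. V. Gorbachev, V. I. Ivanov, and S. Yu. Tikhonov,
{\em Uncertainty principles for eventually constant sign bandlimited
functions}, arXiv:1904.11328.
\bibitem{KL} M. N. Kolountzakis and N. Lev, Int. Math. Res. Not. {\bf 2016},
4588 (2016), and the work of P. P. Kargaev cited there.
\bibitem{Pe} M. D. Penrose, Commun. Math. Phys. {\bf 218}, 153 (2001).
\bibitem{CGMT} C. T. Conley, D. Gaboriau, A. S. Marks, and R. D. Tucker-Drob,
{\em One-ended spanning subforests and treeability of groups},
arXiv:2104.07431.
\bibitem{note} Both limits are printed as $0$ in the preprint of
Ref.~\cite{GT}. The argument preceding them, which concerns decay faster than
in the Poisson case, shows that $-\infty$ is meant.
\bibitem{KLLY} M. A. Klatt, G. Last, L. Lotz, and D. Yogeshwaran,
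{\em Invariant transports of stationary random measures: asymptotic variance,
hyperuniformity, and examples}, arXiv:2506.05907.
\bibitem{DS} D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. {\bf 49}, 906
(1989).
\bibitem{FO} C. Frappier and P. Olivier, Math. Comp. {\bf 60}, 303 (1993).
\bibitem{GR} G. R. Grozev and Q. I. Rahman, Math. Comp. {\bf 64}, 715 (1995).
\end{thebibliography}
\end{document}
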